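# Conformal Anomaly and Critical Exponents of the $XY$-Ising Model from Its Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the conformal anomaly $c$ and the critical exponents of the two-dimensional $XY$-Ising model with $A=B$. An Ising domain wall in this model is exactly equivalent to a cut in the lattice. Assuming conformal invariance in the cut domain, we show that $c$ and the disorder exponent $y_{\rm I}^{(\rm d)}$ depend on a single parameter, with $c\le 1$ and $y_{\rm I}^{(\rm d)}\ge 1+\sqrt3/2$. This excludes $c=3/2$, all larger values, and the estimate $y_{\rm I}^{(\rm d)}\approx1.80$. For a unitary transition with one relevant symmetric scaling field we obtain $c=1/2$, $y_T=1$ and $y_{\rm I}^{(\rm d)}=15/8$, at any coupling strength. We also map a honeycomb version of the model onto a loop gas with an $O(3)$ symmetric line. Its complex critical points have $c\approx1.515\pm0.158\,i$, which suggests an origin for the values found on narrow strips.

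## I. Introduction

The $XY$-Ising model was introduced to describe two-dimensional systems that have both a $U(1)$ and a $Z_2$ symmetry, such as the fully frustrated $XY$ (FF$XY$) model [1]. Early simulations indicated a line of continuous transitions at which both kinds of order disappear together. Nightingale, Granato and Kosterlitz [2] studied this line with Monte Carlo transfer matrices on strips of width $L\le30$. Their extrapolations were compatible with $c=3/2$, but left room for a larger or a varying value. Their exponents, $y_T=1.27$ to $1.45$ and $y_{\rm I}^{(\rm d)}\approx1.80$, pointed to a new universality class.

Later work favors a different picture. Olsson [3] attributed the non-Ising exponents of the FF$XY$ model to finite-size effects. Korshunov [4] argued from the fractal geometry of critical Ising clusters that the phase stiffness vanishes before Ising order does. Hasenbusch, Pelissetto and Vicari [5] simulated much larger lattices. They found separate Ising and Kosterlitz-Thouless transitions, or else a first-order one, and proposed an $O(4)$ point as the source of the long crossover. On the analytical side, Delfino and Lamsen [6] obtained fixed points with $O(N)\times Z_2$ symmetry from scale-invariant scattering. Their list rests on symmetry alone and includes the product of a Gaussian and an Ising theory, with $c=3/2$.

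Thus the evidence for Ising values is numerical. The arguments for separate transitions do not determine the universality class of the one at which Ising order is lost. To our knowledge no upper bound on $c$ has been derived for this model.

Here we derive such a bound, and then the values of $c$ and the exponents. The method comes from Schramm's treatment of interfaces [7] and its relation to conformal field theory [8]. It does not ordinarily apply to a model with a second fluctuating field, because that field carries correlations across the interface [9]. Our starting observation is that this obstruction is absent for $A=B$, whatever the state of the $XY$ spins.

The lattice identities below are unconditional. The conclusions about $c$ and the exponents rest on three hypotheses of conformal invariance and scaling, which we state explicitly and do not prove. No numerical input or expansion in the couplings is used.

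Section II defines the model and establishes the lattice identities. Section III states the hypotheses. The bounds are derived in Sec. IV and the exact values in Sec. V. Section VI tests the method and compares it with earlier estimates, and Sec. VII contains our conclusions.

## II. Model and Domain Walls

On the square lattice the Hamiltonian is

$$
\frac{H}{kT}=-\sum_{\langle ij\rangle}\left[(A+Bs_is_j)\,{\bf n}_i\cdot{\bf n}_j+Cs_is_j\right],\tag{1}
$$

with $s_i=\pm1$ and ${\bf n}_i=(\cos\theta_i,\sin\theta_i)$. We take $A=B\ge0$ and any real $C$, as in Ref. [2]. A bond with $s_i\ne s_j$ then has weight $e^{-C}$, independent of the angles. The $XY$ spins on the $+$ sites and on the $-$ sites can therefore be rotated or reflected separately [5]. The internal symmetry consists of these two $O(2)$ groups and the flip $s\to-s$, which exchanges them.

We use the quantities of Ref. [2]. On a critical periodic strip, $\ln Z$ per site has the correction $\pi c/6L^2$ [10]. Reversing $s_is_j$ along a seam costs a free energy $2\pi x$ per length $L$, where $x=2-y_{\rm I}^{(\rm d)}$ is the dimension of the Ising disorder operator. A twist of $\pi$ in the angles defines $y^{(\rm d)}_{XY,1/2}$ in the same way.

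To define walls unambiguously, add one diagonal, always in the same direction, to each plaquette. These diagonals carry no interaction. The sites are then the faces of a honeycomb lattice, and walls consist of the honeycomb edges separating opposite Ising spins. Each vertex meets zero or two such edges, so walls neither branch nor touch.

Let $\Omega$ be a simply connected domain bounded by honeycomb edges, possibly with slits, and let $a,b$ be two boundary points. The model in $(\Omega,a,b)$ is defined as follows:

- Bonds that cross the boundary are omitted.
- Ising spins are fixed to $+$ along one boundary arc from $a$ to $b$, and to $-$ along the other.
- All angles, including those at the boundary, are integrated freely.

Every configuration contains a wall from $a$ to $b$. Let $\gamma$ be a possible initial piece of this wall. Write $\langle\cdot\rangle$ for averages in $(\Omega,a,b)$, and $\langle\cdot\rangle_\gamma$ for averages in the slit domain $\Omega\setminus\gamma$, with $a$ moved to the tip of $\gamma$.

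*Cutting identity. Conditioned on the wall beginning with $\gamma$, all spins and angles are distributed exactly as in the slit domain.*

Indeed, the wall begins with $\gamma$ if and only if the Ising spins along one side of $\gamma$ are $+$ and those along the other side are $-$. This is the boundary condition on the slit. The Boltzmann weights in the two problems then differ by a factor $e^{-C}$ for each square-lattice bond crossed by $\gamma$. This factor is constant and cancels on normalization.

Now trace the wall from $a$ and stop by any rule that depends only on the part already traced. Let an overbar denote the average over the resulting $\gamma$. For every observable $O$,

$$
\langle O\rangle=\overline{\langle O\rangle_\gamma}.\tag{2}
$$

For $A\ne B$ the argument fails, since a coupling $(A-B)\,{\bf n}_i\cdot{\bf n}_j$ remains across the wall.

We need one more lattice fact. On a torus, let $Z_{\epsilon_1\epsilon_2}$ be the partition function in which the two components of ${\bf n}$ on the $+$ sites are multiplied by signs $\epsilon_1,\epsilon_2$ across a seam. Then

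$$
Z_{--}\le Z_{+-}\le Z_{++}.\tag{3}
$$

To see this, fix the Ising spins, the angles on the $-$ sites, and the moduli of both components on the $+$ sites. The signs of the two components form two independent Ising ferromagnets. Their high-temperature graphs have nonnegative weights, and a twist only changes the signs of some of these weights. Each of the two positive partition functions can therefore only decrease under a twist. Integration over the fixed variables gives Eq. (3).

## III. Conformal Invariance

Consider a sequence of domains $(\Omega,a,b)$. Map each conformally onto the upper half of the $z$ plane, with $a\to0$ and $b\to\infty$, so that the lattice spacing tends to zero in every bounded region.

The domains may be growing squares. They may also be squares already cut by a much longer piece of wall, viewed near its tip. The second choice allows the sides of a wall to act differently from a straight edge. One suitable sequence is all that we need.

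Let $g(z)$ map the half plane with $\gamma$ removed back onto the half plane, with

$$
g(z)=z+\frac{\tau}{z}+O(z^{-2}),\qquad \tau\ge0,\tag{4}
$$

and let the real number $W$ be the image of the tip. We stop the wall at the first lattice vertex where

$$
W^2+\tau\ge1.\tag{5}
$$

The stopped wall lies in $|z|\le5$. This follows from two standard Loewner estimates [11]. First, while the curve stays in this disc, $W$ and $\tau$ change by $o(1)$ along one lattice edge. Second, the curve lies within radius $4\max(\sqrt{\tau/2},\sup|W|)$, which is at most $4+o(1)$ up to the stopping step. Since the wall must eventually reach $b$, that step always occurs.

It follows that $W$ and $\tau$ are bounded. Moreover, $g(z)-z$ extends by reflection to a uniformly bounded analytic function for $|z|>5$. Hence the expansion (4) has real coefficients and is uniform in $\gamma$.

We use two observables outside this disc. One is the stress tensor $T(z)$. The other is the disorder operator $\mu(z)$, which reverses $s_is_j$ along a seam from $z$ to $b$ that avoids the disc. The seam cancels the change of boundary condition at $b$.

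In a conformal theory, the change from $+$ to $-$ is a primary boundary operator of some dimension $h$ [12]. With this operator at the origin, covariance gives $\langle T\rangle=h/z^2$ and $\langle\mu\rangle\propto({\rm Im}\,z)^{h-x}|z|^{-2h}$. In the slit domain these become

$$
\langle T(z)\rangle_\gamma\simeq \frac{h\,g'(z)^2}{[g(z)-W]^2}+\frac{c}{12}\{g,z\},\tag{6}
$$

$$
\langle \mu(z)\rangle_\gamma\simeq\frac{|g'(z)|^{x}\,[{\rm Im}\,g(z)]^{h-x}}{|g(z)-W|^{2h}},\tag{7}
$$

where $\{g,z\}=g'''/g'-\frac32(g''/g')^2$. The lattice observables are normalized, and $T$ is shifted, by constants independent of $\gamma$. The numbers $c$ and $x$ are those of Sec. II, since the strip amplitudes follow from the same transformation laws.

Our hypotheses at a critical point $(A,C)$ are the following.

**(H1) Conformal invariance.** There is an $h>0$ such that Eqs. (6) and (7) hold at each $z$ in the half plane with $|z|>10$. They hold for the empty wall and for the stopped wall, with errors whose absolute mean over $\gamma$ tends to zero.

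**(H2) Unitarity.** The bulk limit is a unitary, modular invariant conformal theory with a unique vacuum and a discrete spectrum. The internal symmetries of the model act on it, the continuous ones through Noether currents. If $c=1$, it belongs to the standard list of such theories [13].

**(H3) One scaling field.** Apart from the identity, exactly one relevant scalar field is invariant under the internal symmetries. Marginal fields are allowed.

Hypothesis (H1) is stronger than bulk conformal invariance, because it treats the rough sides of a slit as conformal boundaries. This is the usual assumption in the theory of critical interfaces [8]. It does not by itself restrict $c$. For example, at $B=0$ a critical Ising model and an independent spin-wave field have the one-point functions (6) and (7), with $c=3/2$, $h=1/2$ and $x=1/8$.

Unitarity in (H2) reflects the symmetric transfer matrix. Hypothesis (H3) is the scaling assumption of Ref. [2]: the transition is reached by tuning one parameter, as at an ordinary point of a critical line. It leaves open the possibility of continuously varying exponents.

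## IV. Exact Scaling Relations

*Under (H1) alone,*

$$
c=\frac{2h(5-8h)}{2h+1},\qquad x=\frac{h(1-h)}{2h+1}.\tag{8}
$$

*In particular,*

$$
c\le1,\qquad y_{\rm I}^{(\rm d)}\ge1+\frac{\sqrt3}{2}=1.866\ldots\tag{9}
$$

To derive this we insert Eqs. (6) and (7) into Eq. (2) and expand at large $z$. Since $W$ and $\tau$ are bounded, we may pass to a subsequence on which

$$
\overline{W}\to m,\qquad\overline{W^2}\to\omega,\qquad\overline{\tau}\to\alpha .
$$

The stopping rule gives $\omega+\alpha\ge1$.

Put $z=re^{i\phi}$. From Eq. (4), with uniform errors $O(r^{-3})$,

$$
\ln g'=-\frac{\tau}{z^2},\qquad
\ln\frac{g-W}{z}=-\frac Wz+\frac{\tau-W^2/2}{z^2},\qquad
\ln\frac{{\rm Im}\,g}{{\rm Im}\,z}=-\frac{\tau}{r^2}.\tag{10}
$$

The right side of Eq. (7), divided by its value for the empty wall, is therefore

$$
1+\frac{2hW\cos\phi}{r}
+\frac{(x-h)\tau+h^2W^2}{r^2}
+\frac{h(h+1)W^2-(2h+x)\tau}{r^2}\cos2\phi+O(r^{-3}).\tag{11}
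$$

By Eq. (2) and (H1), its mean tends to $1$ at every fixed $z$. Take the continuum limit first and then let $r\to\infty$. The term in $1/r$ gives $m=0$. Since $\phi$ is arbitrary, the two terms in $1/r^2$ vanish separately:

$$
(x-h)\alpha+h^2\omega=0,\qquad h(h+1)\omega-(2h+x)\alpha=0.\tag{12}
$$

Adding these equations and dividing by $h>0$ gives

$$
(2h+1)\,\omega=3\alpha.\tag{13}
$$

Because $\omega+\alpha\ge1$, both $\omega$ and $\alpha$ are strictly positive. The first of Eqs. (12) now yields $x=h-3h^2/(2h+1)$, which is the second of Eqs. (8).

For the stress tensor, Eq. (4) gives $\{g,z\}=-6\tau/z^4+O(z^{-5})$. The right side of Eq. (6) is thus

$$
\frac{h}{z^2}+\frac{2hW}{z^3}+\frac{3hW^2-(4h+c/2)\tau}{z^4}+O(z^{-5}).\tag{14}
$$

Its mean must tend to $h/z^2$, so

$$
3h\,\omega=(4h+c/2)\,\alpha.\tag{15}
$$

With Eq. (13) this gives $c=18h/(2h+1)-8h$, the first of Eqs. (8). Finally,

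$$
1-c=\frac{(4h-1)^2}{2h+1}\ge0,\qquad
x=1-\frac14\left(2h+1+\frac{3}{2h+1}\right)\le1-\frac{\sqrt3}{2},\tag{16}
$$

which proves Eq. (9).

Equations (8) are the relations known for Schramm-Loewner evolution with $\kappa=2\omega/\alpha=6/(2h+1)$ [8]. What the cutting identity adds is that they constrain the *total* conformal anomaly, including any contribution of the $XY$ spins.

## V. Values of the Exponents and Conformal Anomaly

*Under (H1)–(H3) the critical theory is the Ising theory. Thus*

$$
c=\tfrac12,\qquad y_T=1,\qquad y_{\rm I}^{(\rm d)}=y_{\rm I}^{(\rm o)}=\tfrac{15}{8},\qquad y^{(\rm d)}_{XY,1/2}=2,\tag{17}
$$

*where $y_{\rm I}^{(\rm o)}$ is the exponent of the leading field odd under the spin flip.*

We first show that both $O(2)$ groups act trivially on the critical theory. We then count relevant fields in the theories permitted by Eq. (9).

The two rotation currents $J_+$ and $J_-$ split into holomorphic and antiholomorphic parts. Their two-point amplitudes form nonnegative $2\times2$ matrices, which are equal by lattice reflection symmetry. Reflection of the angles on the $+$ sites reverses $J_+$ alone, so this common matrix is diagonal. The spin flip exchanges the currents, so it is a multiple $k$ of the unit matrix.

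If $k>0$, the Sugawara construction splits off two free bosons. The remainder is unitary, so $c\ge2$, contrary to Eq. (9). Hence $k=0$, the currents vanish, and rotations act trivially. In particular a twist of the angles has zero amplitude, so $y^{(\rm d)}_{XY,1/2}=2$, as expected from Refs. [4,5].

The twist in $Z_{--}$ is a rotation by $\pi$, so $Z_{--}/Z_{++}\to1$. Equation (3) then forces $Z_{+-}/Z_{++}\to1$. This ratio is the thermal average of the reflection operator, whose eigenvalues are $\pm1$. Every state of the critical theory is therefore even under the reflection. The same holds for the $-$ sites.

Only the spin flip remains, and it acts as a symmetry whose square is the identity. By (H3), exactly one relevant scalar other than the identity is even under it. We now show that this singles out the Ising theory.

**The case $c<1$.** The theory with $c=0$ has no relevant field. Otherwise the classification of unitary theories [14] gives $c=1-6/pq$, with $p\ge4$ even and $q=p\pm1$. The theory is labeled by an $A$, $D$ or $E$ diagram of Coxeter number $p$. Its scalar primaries have dimensions

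$$
x_{e,j}=\frac{(qe-pj)^2-1}{2pq},\tag{18}
$$

where $e$ is a Coxeter exponent of the diagram and $1\le j\le q-1$. Since $4pq+1=(p+q)^2$, such a field is relevant and different from the identity precisely when

$$
1<|qe-pj|<p+q.\tag{19}
$$

The symmetries of these theories are the automorphisms of the diagram, and the scalars transform as its eigenvectors [15]. In particular, for each odd exponent $e$ and each $j$, at least one field of dimension $x_{e,j}$ is even under any given involution.

For $p\ge6$, choose $e=3$ for types $A$ and $D$, $e=5$ for $E_6$ and $E_7$, and $e=7$ for $E_8$. In each case $3\le e\le p-3$. The values $j=e$ and $j=e+p-q$ are both allowed, and they give $|qe-pj|=e$ and $p+e$. Both satisfy Eq. (19), so there are at least two even relevant fields.

For $p=4$, $q=5$, the choices $e=1$ and $j=2,3$ give $|qe-pj|=3,7$, and again there are two. This leaves $p=4$, $q=3$, the Ising theory.

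**The case $c=1$.** We use the known spectra and symmetry groups [13]. Normalize the boson $\varphi$ so that $e^{i\varphi}$ is its lowest vertex operator, with dimension $x_0\le1/2$.

1. *Compact boson with $x_0<1/2$.* An involution either shifts $\varphi$ by $0$ or $\pi$, or reflects it about a point that we take as the origin. In the first case $\cos2\varphi$ and $\sin2\varphi$ are even. In the second, $\cos\varphi$ and $\cos2\varphi$ are even. All are relevant, since $4x_0<2$.

2. *Self-dual boson, $x_0=1/2$.* The four relevant scalars form a vector of the symmetry group $SO(4)$. An involution leaves zero, two or four of them invariant.

3. *Orbifold line.* We may take $x_0<1/2$, since the endpoint belongs to case 1. The symmetry group is that of a square, enlarged to $S_4$ at the four-state Potts point. Every involution is conjugate to one in the group of the square. Central elements fix $\cos\varphi$ and $\cos2\varphi$. The other involutions fix one twist field of dimension $1/8$ and one of dimension $9/8$.

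4. *Three isolated theories.* These are the tetrahedral, octahedral and icosahedral orbifolds. Each contains twist fields of dimensions $1/8$ and $9/8$ associated with the half-turns of a tetrahedron, and both are fixed by its symmetries.

In none of these cases is there exactly one even relevant field.

The critical theory is therefore the Ising theory. Its relevant scalars are the spin and the energy, with dimensions $1/8$ and $1$. By (H3), the flip must act as the usual Ising symmetry, whose disorder operator has dimension $1/8$. This gives Eq. (17), and Eqs. (8) then give $h=1/2$.

## VI. Discussion

Equations (8) can be tested on solved models. At $A=0$ the model is the pure Ising model, and $h=1/2$ gives $c=1/2$ and $x=1/8$, as it should.

A more demanding test is to replace ${\bf n}_i$ by a second Ising spin $\sigma_i$. The cutting identity still holds, and in the variables $\sigma$ and $s\sigma$ the model is the isotropic Ashkin-Teller model. It has a line of single transitions with $c=1$ and a varying thermal exponent. Equations (8) require $h=1/4$, $\kappa=4$ and $x=1/8$ along that entire line. The last is the known constant dimension of the disorder operator, and $\kappa=4$ agrees with simulations of the walls [16]. So the method does allow a nonuniversal line where one exists.

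One can also see directly why the superposition of Ising and Gaussian theories fails for $A=B$. With $h=1/2$, Eq. (13) gives $\omega=3\alpha/2$, and the Ising part already saturates the sum rule (15). A spin-wave field cut by the wall would add $\alpha/2$ to its right side, with nothing to balance it.

The estimates of Ref. [2] must then be effective values. To see why they might lie near $c=3/2$, we consider a version of the model with the truncated $XY$ weight of Ref. [17]. Place Ising spins on the faces of the honeycomb lattice, with $+$ boundary conditions, and angles on its vertices. Let $\chi_i=1$ if the three faces at vertex $i$ agree, and $\chi_i=0$ otherwise. Take the weight

$$
v^{N_{\rm w}}\prod_{\langle ij\rangle}\left[1+2u\,\chi_i\chi_j\cos(\theta_i-\theta_j)\right],\tag{20}
$$

where $N_{\rm w}$ is the total wall length. As before, angles in different Ising domains are uncoupled.

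Expand the product and average over the angles. Vertices of odd degree give zero, so only disjoint loops survive, and the factors $\chi_i$ keep them off the walls. An $XY$ loop of length $l$ has weight $2u^l$. Summing over the two kinds of loop gives, exactly,

$$
Z=\sum_{\Gamma}\ \prod_{\lambda\in\Gamma}\left(2u^{|\lambda|}+v^{|\lambda|}\right),\tag{21}
$$

where $\Gamma$ runs over configurations of disjoint loops. These weights are positive for all $u,v>0$.

Given $\Gamma$, a loop of length $l$ is a wall with probability $v^l/(2u^l+v^l)$. For $u<v$, a given edge thus lies on an $XY$ loop of length at least $l$ with probability at most $2(u/v)^l$. For $v<u$, the corresponding probability for a wall is at most $\frac12(v/u)^l$. Both kinds of loop can therefore be critical only at $u=v$, where Eq. (21) is the $O(n)$ loop model with $n=3$.

Nienhuis's critical points $u^{-2}=2\pm\sqrt{2-n}$ are complex for $n=3$. Complex fixed points can produce long stretches of approximate scaling at real couplings [18]. For the $O(n)$ model, the continuation of the Coulomb gas results [17] to these points has been confirmed numerically for $c$ and two leading exponents [19].

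Write $n=-2\cos\pi G$. For $n=3$,

$$
G=1+i\varepsilon,\qquad\varepsilon=\frac1\pi\ln\frac{3+\sqrt5}{2}=0.3063\ldots,
$$

or its complex conjugate. The Coulomb gas formulas are

$$
c=1+\frac{6\varepsilon^2}{G},\qquad
x_k=\frac{Gk^2}{8}+\frac{\varepsilon^2}{2G},\qquad
\tilde x(\eta)=\frac{\eta^2+\varepsilon^2}{2G}.\tag{22}
$$

Here $x_k$ belongs to an operator emitting $k$ lines, and $\tilde x(\eta)$ to one that gives encircling loops the weight $2\cos\pi\eta$.

The $XY$-Ising operators are identified as follows:

- The disorder operator is the end of one wall, and has dimension $x_1$.
- A perturbation with $2\,\delta u+\delta v=0$ drives the system across the line $u=v$. Its density has zero mean on each loop, so it correlates two edges only if they lie on the same loop. Its dimension is $x_2$.
- An $XY$ twist of $\pi$ changes the loop weight from $2+1$ to $-2+1$. Its dimension is $\tilde x(2/3)$.

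The resulting values are listed in Table I. They satisfy Eqs. (8), with the complex value $h=(3G-2)/4$.

**Table I.** Strip estimates of Ref. [2], the present results, and the complex $O(3)$ point. The estimates of $c$ are the fits for $L\ge10$, and those of $y_T$ come from the Ising twist.

| | Ref. [2], $A\approx1$ | Ref. [2], $A=2$ | Under (H1) | Under (H1)–(H3) | Complex $O(3)$ point |
|---|---|---|---|---|---|
| $c$ | $1.46(1)$ | $1.57(3)$ | $\le1$ | $1/2$ | $1.515-0.158\,i$ |
| $y_T$ | $1.27$ | $1.45$ | | $1$ | $1.457-0.140\,i$ |
| $y_{\rm I}^{(\rm d)}$ | $1.798$ | $1.801$ | $\ge1.866$ | $15/8$ | $1.832-0.025\,i$ |
| $y_{XY,1/2}^{(\rm d)}$ | $1.715$ | $1.616$ | | $2$ | $1.754+0.075\,i$ |

With no adjustable parameter, the real parts lie within $0.06$ of the strip estimates for $c$ and $y_{\rm I}^{(\rm d)}$, and within $0.2$ for the other two exponents. We conjecture that the cosine model passes near this complex point before crossing over to the values (17). The mapping (21) is exact, but this interpretation is not derived, and Secs. IV and V do not depend on it. It differs from the $O(4)$ proposal of Ref. [5]. It is closer to Ref. [6], where the real, zero-temperature $O(3)$ fixed point was suggested as a multicritical point.

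In the FF$XY$ model the phases are believed to decouple across a wall at long distances [4]. The cutting identity is not exact there, so our derivation does not cover that model.

## VII. Conclusions

For $A=B$, fixing part of an Ising domain wall in the $XY$-Ising model is the same as cutting the lattice along it. Together with conformal invariance in the cut domain, this gives $c\le1$ and $y_{\rm I}^{(\rm d)}\ge1+\sqrt3/2$ at any coupling strength. With unitarity and a single relevant symmetric field, it gives the Ising values exactly, so neither $c$ nor the exponents can vary along a critical line. Proving these hypotheses from the Hamiltonian, and locating the point where the transition becomes first order, remain open problems.
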